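# A refined bijection between cyclically symmetric self-complementary plane partitions and pairs of TSSCPPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved by a determinant argument that $CSSC(2n)=TSSC(2n)^2$. We strengthen this equality to a three-parameter identity and prove it by an explicit bijection, which also works for hexagons of odd side. We then show that two natural statistics on cyclically symmetric self-complementary plane partitions are independent. Their joint enumeration is a product of two refined alternating sign matrix numbers.

## 1. Introduction

### Previous results

Let $A_n=\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$. A cube of side $2n$ contains $A_n$ totally symmetric self-complementary plane partitions, or TSSCPPs (Andrews [1]). It contains $A_n^2$ cyclically symmetric self-complementary ones (Kuperberg [14]). Answering a question of Stanley [17], Ciucu [6] proved

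$$CSSC(2n)=TSSC(2n)^2 \tag{1}$$

without evaluating either side, by transforming one determinant into another.

The closest later results are these.

* Duchon [9] introduced an analogue of the left side for odd size $2n+1$. By evaluating a determinant, he showed that it equals $A_nA_{n+1}$.
* Identity (1) is one of four factorization formulas for symmetry classes discussed in [7]. Others among the four were extended to hexagons with holes in [7, 8].
* Byun [3] expressed the square of a free-endpoint path count as a determinant. This was generalized in [4].
* Fonseca and Zinn-Justin [11] proved the doubly refined enumeration of TSSCPPs.

To my knowledge, no bijection for (1) or for its odd analogue was known, and the refinements below are new.

### Notation

Fix $N\ge2$ and put
$$n=\lfloor N/2\rfloor,\qquad \delta=N-2n,\qquad m=n-1+\delta .$$
Take the regular hexagon of side $N$ on the triangular lattice. If $N$ is odd, remove the six unit triangles at its centre. Let $\mathcal C_N$ be the set of lozenge tilings of this region that are invariant under rotation by $60^\circ$. Let $\mathcal T_n\subseteq\mathcal C_{2n}$ consist of the tilings invariant under all symmetries of the hexagon. Under the standard correspondence [6, 14], $\mathcal C_{2n}$ and $\mathcal T_n$ are the two classes in (1). The set $\mathcal C_{2n+1}$ is Duchon's class.

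The long diagonals cut the hexagon into six triangles. Draw one of them, $\Delta$, with the centre of the hexagon as its top vertex. Number its rows $r=0,\dots,N-1$ from the top. From right to left, the unit triangles of row $r$ are
$$U(r,0),\ D(r,1),\ U(r,1),\ \dots,\ D(r,r),\ U(r,r),$$
where $U$ points up and $D$ points down. The neighbours of $D(r,d)$ are $U(r,d)$, $U(r,d-1)$ and $U(r-1,d-1)$. The vertical axis of $\Delta$ passes through
$$a_i=U(2i,i)\quad(0\le i\le m),\qquad b_i=D(2i+1,i+1)\quad(0\le i<n).$$

For $\pi\in\mathcal C_N$ define the following.

* $S(\pi)=\{r_1>\dots>r_m\}$ is the set of rows $r\ge1$ in which no lozenge crosses the right side of $\Delta$. Section 2 shows that there are $m$ such rows.
* $h_R(\pi)$ counts the lozenges $D(r,1)U(r,0)$, and $h_L(\pi)$ counts the lozenges $D(r,r)U(r,r)$.
* $\rho(\pi)$ and $\ell(\pi)$ count the $b_i$ that form a lozenge with their right and left neighbour, respectively.
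* $\eta(\pi)$ is $1$ if $b_0$ forms a lozenge with its left neighbour, and $0$ otherwise. It is always $0$ for even $N$.

For a TSSCPP $P$, put $h(P)=h_R(P)=h_L(P)$.

Given $(P,P')\in\mathcal T_{m+1}\times\mathcal T_n$, merge $S(P)\cup\{0\}$ and $S(P')\cup\{0\}$ into one list $x_1\ge\dots\ge x_N$. In a tie, the entry from $P$ comes first. Put
$$\operatorname{gap}(P,P')=\sum_{j=1}^m(x_{2j-1}-x_{2j})-\#\{j\le m: x_{2j}\text{ comes from }P\}.$$

### New results

**Theorem 1.** For every $N\ge3$ there is an explicit bijection
$$\mathcal C_N\longrightarrow \mathcal T_{\lceil N/2\rceil}\times\mathcal T_{\lfloor N/2\rfloor},\qquad \pi\longmapsto(P,P'),$$
with the following properties.

* **(a)** $h_L(\pi)+h_R(\pi)-\eta(\pi)=h(P)+h(P')$.
* **(b)** $r_j-x_{2j}\in\{0,1\}$ for $1\le j\le m$, and the value $1$ occurs exactly $\ell(\pi)+\rho(\pi)$ times.
* **(c)** $\rho(\pi)=\operatorname{gap}(P,P')$.

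In particular,
$$\sum_{\pi\in\mathcal C_N}y^{h_L+h_R-\eta}\,z^{\rho}\,\tau^{r_1+\dots+r_m-\ell-\rho}
=\sum_{(P,P')}y^{h(P)+h(P')}\,z^{\operatorname{gap}(P,P')}\,\tau^{x_2+x_4+\dots+x_{2m}}. \tag{2}$$

Identity (1) is the case of (2) with $N$ even and $y=z=\tau=1$. The bijection uses neither signs nor the involution principle.

Part (b) couples a uniformly random $\pi$ with two independent uniform TSSCPPs. Every point of $S(\pi)$ is obtained, to within one unit, by superposing $S(P)$ and $S(P')$ and keeping every second point. This is a discrete analogue of the Forrester–Rains superposition relations between orthogonal and unitary random matrix ensembles [12].

For the second result, let
$$A_{n,k}=\binom{n+k-2}{k-1}\frac{(2n-k-1)!}{(n-k)!}\prod_{i=0}^{n-2}\frac{(3i+1)!}{(n+i)!}.$$
This is the number of $n\times n$ alternating sign matrices whose first row has its $1$ in column $k$ [19].

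**Theorem 2.** For $n\ge 2$,
$$\sum_{\pi\in\mathcal C_{2n}}y_1^{h_L(\pi)}y_2^{h_R(\pi)}=\Big(\sum_{P\in\mathcal T_n}y_1^{h(P)}\Big)\Big(\sum_{P\in\mathcal T_n}y_2^{h(P)}\Big). \tag{3}$$
Consequently, for $0\le i,j<n$, exactly $A_{n,i+1}A_{n,j+1}$ elements of $\mathcal C_{2n}$ have $h_L=i$ and $h_R=j$.

The bijection proves (3) for $y_1=y_2$. Separating the two variables takes an additional algebraic argument, given in Section 6.

## 2. Tilings as chains of partitions

We regard tilings as matchings of unit triangles.

By rotational symmetry, a lozenge of $\pi\in\mathcal C_N$ crosses the right side of $\Delta$ in row $r$ if and only if one crosses the left side in row $r$. This cannot happen in row $0$. For $S\subseteq\{1,\dots,N-1\}$, form $\Delta_S$ by removing $U(r,0)$ and $U(r,r)$ for all $r\ge1$ outside $S$, and also removing $a_0$ if $N$ is odd. Then the $\pi$ with $S(\pi)=S$ correspond to the tilings of $\Delta_S$. Balancing up and down triangles gives $2(N-1-|S|)+\delta=N$, so $|S|=m$.

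Let $G$ be the adjacency graph of the triangles of $\Delta$ strictly to the right of the axis. These are the $U(r,d)$ with $r>2d$ and the $D(r,d)$ with $r\ge2d$. Let $G^+$ also include the axis triangles, except $a_0$ when $N$ is odd. An *$S$-matching* of either graph is a matching whose uncovered vertices are exactly the $U(r,0)$ with $r\ge1$ and $r\notin S$.

Let $\mathcal P_k$ be the set of weakly decreasing $k$-tuples of nonnegative integers. We pad tuples with zeros when needed, write $|\lambda|$ for the sum of the entries, and write $1^k=(1,\dots,1)$. Define
$$\alpha\nearrow\beta\iff \beta_j-\alpha_j\in\{0,1\}\ \text{ for all }j,\qquad
\mu\prec\lambda\iff\lambda_j\ge\mu_j\ge\lambda_{j+1}\ \text{ for all }j.$$
Let $\mathcal Z_k$ be the set of *chains*
$$Z=(\varnothing=Z^0\nearrow Z^1\nearrow\dots\nearrow Z^k),\qquad Z^i\in\mathcal P_i .$$
For such a chain put
$$h(Z)=|Z^k|-|Z^{k-1}|,\qquad e_i(Z)=Z^i_i\in\{0,1\},\qquad e(Z)=\sum_{i=1}^k e_i(Z),$$
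with $h(Z)=0$ if $k=0$.

**Lemma 3.** Let $\nu\in\mathcal P_m$, and suppose $S=\{\nu_j+m+1-j:1\le j\le m\}$ is contained in $\{1,\dots,N-1\}$.

1. The $S$-matchings of $G$ correspond to the chains $Y\in\mathcal Z_m$ with $Y^m=\nu$.
2. The $S$-matchings of $G^+$ correspond to the chains $B\in\mathcal Z_n$ with $B^n=\nu+\delta1^n$. Here $e_k(B)=1$ if and only if $b_{n-k}$ is matched to its right neighbour.

In both cases, $h$ of the chain is the number of edges $D(r,1)U(r,0)$ in the matching.

*Proof.* Read the edge $D(r,d)U(r,d-1)$ as a *flat* step $(r,d)\to(r,d-1)$. Read the edge $D(r,d)U(r-1,d-1)$ as a *slanted* step $(r,d)\to(r-1,d-1)$. If $D(r,d)$ and $U(r,d)$ are both present, then either they are matched together, or exactly one step enters $(r,d)$ and one leaves it. Thus matchings correspond to families of vertex-disjoint paths. The paths start where only $D(r,d)$ is present and end where only $U(r,d)$ is present.

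For $G$, the paths start at $(2d,d)$ for $1\le d\le m$, and end at $(r,0)$ for $r\in S$. At level $d=m-k$, exactly $k$ paths arrive, all in rows greater than $2d$. Write these rows as $2d+Y^k_j+k+1-j$ for $1\le j\le k$.

For $G^+$, the paths start at $(2d-1,d)$ for $1\le d\le n$. They end at $(r,0)$ for $r\in S$, and also at $(0,0)$ if $N$ is even. At level $d=n-k$, exactly $k$ paths arrive, all in rows at least $2d$. Write these rows as $2d+B^k_j+k-j$.

In both cases, disjointness says exactly that the $k$th tuple lies in $\mathcal P_k$. A flat step increases the corresponding entry by $1$, and a slanted step leaves it unchanged. The path starting at $b_{n-k}$ has first step flat exactly when $B^k_k=1$. Reading off the rows at $d=0$ gives the stated final partitions. ∎

A tiling of $\Delta_S$ that is symmetric in the axis contains all the lozenges $a_ib_i$. Thus Lemma 3(1), applied with $N=2k+2$, identifies $\mathcal T_{k+1}$ with $\mathcal Z_k$. This identification preserves $h$ and gives
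$$S(P)=\{P^k_j+k+1-j:1\le j\le k\}.$$
We must therefore construct a bijection $\mathcal C_N\to\mathcal Z_m\times\mathcal Z_{n-1}$.

## 3. Two switching lemmas

Superpose a red and a blue matching of a graph drawn in a disc. The components are alternating cycles, including doubled edges, and alternating paths. The paths pair up the *terminals*, that is, the vertices covered exactly once. *Switching* a path exchanges the colours along it.

Suppose the terminals lie on the boundary of the disc, or can be joined to it by disjoint arcs avoiding the graph. Number them in boundary order. Then every path joins an odd-numbered terminal to an even-numbered one, because the terminals on each side of it are paired among themselves.

The first lemma is the switching argument behind Ciucu's factorization theorem [5].

**Lemma 4 (folding).** The set $\mathcal C_N$ is in bijection with the set of triples
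$$(B,Y,w),\qquad B\in\mathcal Z_n,\quad Y\in\mathcal Z_m,\quad B^n=Y^m+\delta1^n,\quad w\in\{0,1\}^{e(B)}.$$
Under this bijection $S(\pi)=S(Y)$ and $h_L+h_R=h(B)+h(Y)$. The word $w$ has $\rho$ ones and $\ell$ zeros. If $N$ is odd, its last letter is $1-\eta$.

*Proof.* Take a tiling of $\Delta_S$, and set aside its lozenges $a_ib_i$ together with their triangles. Colour the edges to the right of the axis red. Reflect the edges on the left to the right and colour them blue.

The terminals are the remaining axis triangles, which alternate between $a$'s and $b$'s along the axis. Each path therefore joins an $a$ to a $b$. It has odd length, so its two end edges have the same colour.

List the terminals $b_i$ by decreasing $i$. Record $1$ for a red end edge and $0$ for a blue one, and call the resulting word $w$. Now switch all paths with blue end edges. The red edges, together with the lozenges set aside, form an $S$-matching $B$ of $G^+$. The blue edges form an $S$-matching $Y$ of $G$.

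Conversely, given any $(B,Y,w)$, superpose $B$ and $Y$, switch the paths marked $0$, and reflect the blue edges to the left. This inverts the construction. The statistics follow from Lemma 3, since switching preserves the multiset of edges. For odd $N$, the triangle $b_0$ is always a terminal and gives the last letter of $w$. ∎

Call $(Q,X)\in\mathcal Z_m\times\mathcal Z_{n-1}$ *sorted* if $S(Q)=\{p_1>p_2>\cdots\}$ and $S(X)=\{q_1>q_2>\cdots\}$ satisfy
$$p_1\ge q_1\ge p_2\ge q_2\ge\cdots.$$

**Lemma 5 (sorting).** Pairs $(P,P')\in\mathcal Z_m\times\mathcal Z_{n-1}$ are in bijection with triples $(Q,X,M)$ in which $(Q,X)$ is sorted and $M\subseteq S(X)\setminus S(Q)$. Under this bijection:

* $h(P)+h(P')=h(Q)+h(X)$;
* $S(P)\uplus S(P')=S(Q)\uplus S(X)$ as multisets;
* an element of $S(X)\setminus S(Q)$ lies in $S(P)$ if and only if it lies in $M$.

*Proof.* View $P$ as a red and $P'$ as a blue matching of $G$. If $N$ is odd, then $P'$ has no path from $(2m,m)$, so the blue matching leaves $v=D(2m,m)$ uncovered.

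Let $k_1>k_2>\cdots$ be the elements lying in exactly one of $S(P)$ and $S(P')$. The terminals are the $U(k_i,0)$, which we number $i$, and for odd $N$ also $v$, which we number $0$. This is their order around the boundary of the right half of $\Delta$.

A pair is sorted exactly when, for every $r$, the first set has zero or one more elements $\ge r$ than the second. Equivalently, the edge at $U(k_i,0)$ is red for odd $i$ and blue for even $i$.

The path from $v$, if present, has odd length and begins with a red edge. It therefore ends with a red edge at an odd-numbered terminal, as sortedness requires. We never switch it.

Every other path joins two up triangles, so its end edges have different colours. One of its ends is odd-numbered and the other is even-numbered. Hence exactly one of its two colourings is as sortedness requires.

Let $M$ consist of the $k_i\in S(P)$ with $i$ even. Switch the paths ending at these terminals to obtain a sorted pair $(Q,X)$. Conversely, for a sorted pair, $S(X)\setminus S(Q)$ is the set of all $k_i$ with $i$ even, and switching the paths indexed by any subset $M$ inverts the construction. The three properties follow because switching preserves the superposition. ∎

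## 4. Local moves on chains

The next two lemmas use Bender–Knuth involutions [2], which Mills, Robbins and Rumsey also applied to TSSCPPs [15]. The third uses a form of Fomin's local rule for dual RSK [10].

**Lemma 6 (toggle).** For $\alpha,\beta\in\mathcal P_k$, the set
$$I(\alpha,\beta)=\{\gamma\in\mathcal P_k:\alpha\nearrow\gamma\nearrow\beta\}$$
has an explicit involution $\gamma\mapsto\gamma^*$ with $|\gamma^*|-|\alpha|=|\beta|-|\gamma|$.

*Proof.* Assume the set is nonempty. If $\beta_j-\alpha_j\in\{0,2\}$, then $\gamma_j=(\alpha_j+\beta_j)/2$ is forced. Group the other indices into blocks on which the pair $(\alpha_j,\beta_j)$ is constant.

Given the entrywise conditions, an inequality $\gamma_j<\gamma_{j+1}$ would force $\alpha_j=\alpha_{j+1}=\gamma_j$ and $\beta_j=\beta_{j+1}=\gamma_j+1$. So monotonicity constrains $\gamma$ only within blocks. In a block of size $c$, we have $\gamma_j=\alpha_j+1$ on the first $i$ indices and $\gamma_j=\alpha_j$ on the rest, where $i\in\{0,\dots,c\}$ is arbitrary. Replace $i$ by $c-i$ in each block. ∎

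**Lemma 7 (promotion).** For $k\ge1$ there is a bijection $\partial:\mathcal Z_k\to\mathcal Z_k$ that preserves the last partition and satisfies $h(\partial Z)=e(Z)$. If $X$ is $\partial Z$ with its last partition deleted, then $h(X)=h(Z)-e_k(Z)$.

*Proof.* For $i=1,\dots,k-1$ in turn, toggle the current $Z^i$ between the current $Z^{i-1}$ and the first $i$ entries of $Z^{i+1}$. Each move is an involution of $\mathcal Z_k$. Let $\partial$ be their composite.

Write $e_i$ for the values $e_i(Z)$ of the original chain. Move $i$ exchanges the two numbers
$$|Z^i|-|Z^{i-1}|\qquad\text{and}\qquad |Z^{i+1}|-|Z^i|-e_{i+1}.$$
Initially $|Z^1|-|Z^0|=e_1$. By induction, after move $i$ we have $|Z^{i+1}|-|Z^i|=e_1+\dots+e_{i+1}$. This proves the first assertion, and the exchange made by move $k-1$ proves the second. For $k=1$ both are immediate. ∎

A *marked chain* is a pair $(Z,\varepsilon)\in\mathcal Z_k\times\{0,1\}^k$ such that $\varepsilon_i=0$ whenever $e_i(Z)=1$.

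**Lemma 8 (growth).** Let $\beta\in\mathcal P_k$. The marked chains $(Z,\varepsilon)$ with $Z^k=\beta$ are in bijection with the chains $Q\in\mathcal Z_k$ with $\beta\prec Q^k$. For $k\geq1$ the bijection satisfies
$$|Q^k|-|\beta|=\varepsilon_1+\dots+\varepsilon_k,\qquad h(Q)=h(Z)+\varepsilon_k .$$

*Proof.* The case $k=0$ is trivial. Let $k\ge1$ and fix $\alpha\in\mathcal P_{k-1}$. We first give a bijection between
$$\mathcal D=\{(\mu,\epsilon)\in\mathcal P_{k-1}\times\{0,1\}:\ \mu\prec\alpha,\ \mu\nearrow\beta,\ \epsilon\beta_k=0\}$$
and
$$\mathcal U=\{\lambda\in\mathcal P_k:\ \alpha\nearrow\lambda,\ \beta\prec\lambda\}$$
such that
$$|\lambda|+|\mu|-\epsilon=|\alpha|+|\beta|. \tag{4}$$

Encode $(\mu,\epsilon)$ as $\bar\mu=(\mu_1,\dots,\mu_{k-1},-\epsilon)$. Set $\alpha_k=0$, $\alpha_{k+1}=-\infty$ and $\beta_0=+\infty$. The two sets are then given by the following independent conditions on integers, for $1\le j\le k$:
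$$\max(\beta_j-1,\alpha_{j+1})\le\bar\mu_j\le\min(\alpha_j,\beta_j),$$
$$\max(\alpha_j,\beta_j)\le\lambda_j\le\min(\alpha_j+1,\beta_{j-1}).$$
Each set is nonempty exactly when $\alpha_{j+1}\le\beta_j\le\alpha_j+1$ for all $j$. Assume this. Every coordinate then has one or two possible values:

* $\lambda_j$ has two exactly when $\beta_j\le\alpha_j<\beta_{j-1}$;
* $\bar\mu_j$ has two exactly when $\alpha_{j+1}<\beta_j\le\alpha_j$.

Divide $\{1,\dots,k\}$ into intervals by cutting after $j$ whenever $\alpha_{j+1}<\beta_j$. An index with $\beta_j=\alpha_j+1$ forms an interval by itself and offers no choice on either side. In any other interval $[p,q]$, the only free coordinate of $\lambda$ is $\lambda_p$, and the only free coordinate of $\bar\mu$ is $\bar\mu_q$. Match them by the rule
$$\lambda_p-\max(\alpha_p,\beta_p)=\min(\alpha_q,\beta_q)-\bar\mu_q .$$
The forced coordinates are $\lambda_j=\max(\alpha_j,\beta_j)$ and $\bar\mu_j=\min(\alpha_j,\beta_j)$. This is a bijection $\mathcal D\to\mathcal U$, and summing the coordinates gives (4).

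Now induct on $k$. A marked chain ending at $\beta$ consists of a marked chain of length $k-1$ ending at some $\mu\nearrow\beta$, together with a bit $\varepsilon_k$ satisfying $\varepsilon_k\beta_k=0$. By induction, these data correspond to a chain in $\mathcal Z_{k-1}$ ending at some $\alpha$, together with an element $(\mu,\varepsilon_k)$ of the set $\mathcal D$ for that $\alpha$. Replace this element by the corresponding $\lambda\in\mathcal U$, and append $\lambda$ to the chain. Both formulas follow from (4). ∎

## 5. Proof of Theorem 1

For $X\in\mathcal Z_{n-1}$ define
$$\theta=\theta(X)=X^{n-1}+(1-\delta)1^m\in\mathcal P_m .$$
Thus $\theta_m\ge1$ for even $N$, and $\theta_m=0$ for odd $N$. Write $\operatorname{len}w$ for the length of a word $w$. Each of the following six steps is a bijection onto the set described.

**Step 1: fold.** Send $\pi$ to $(B,Y,w)$ by Lemma 4, and put $\nu=Y^m$.

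**Step 2: promote.** Let $X$ be $\partial B$ with its last partition $\nu+\delta1^n$ deleted. By Lemma 7, the conditions on $(X,Y,w)$ are
$$X^{n-1}\nearrow\nu+\delta1^n,\qquad \operatorname{len}w=|\nu|+\delta n-|X^{n-1}|.$$
For either parity of $N$, these are equivalent to
$$\nu\nearrow\theta,\qquad \operatorname{len}w=m-(|\theta|-|\nu|). \tag{5}$$
We have $e_n(B)=\delta$. Indeed, $B^n_n=0$ for even $N$, while $B^n_n=\nu_n+1\ge1$ for odd $N$. Hence
$$h(X)=h(B)-\delta. \tag{6}$$

**Step 3: turn the word into marks.** Toggle $Y^m$ in $I(Y^{m-1},\theta)$, obtaining a chain $Y'$. By (5),
$$h(Y')=m-\operatorname{len}w,\qquad |\theta|-|Y'^m|=h(Y).$$
Put $Z'=\partial^{-1}Y'$. By Lemma 7, exactly $\operatorname{len}w$ indices $i$ have $e_i(Z')=0$. Write the letters of $w$, in order, into the corresponding positions $\varepsilon_i$, and set the other $\varepsilon_i$ to $0$.

This is reversible. Its image consists of all $(X,Z',\varepsilon)$ such that $(Z',\varepsilon)$ is a marked chain of length $m$ and $Z'^m\nearrow\theta$.

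If $N$ is odd, then $\theta_m=0$ forces $e_m(Z')=0$, so $\varepsilon_m$ is the last letter of $w$. Thus for both parities
$$\sum_i\varepsilon_i=\rho(\pi),\qquad \eta(\pi)=\delta(1-\varepsilon_m). \tag{7}$$

**Step 4: toggle once more.** If $\varepsilon_m=0$, toggle $Z'^m$ in $I(Z'^{m-1},\theta)$. If $\varepsilon_m=1$, do the same using only the first $m-1$ entries, and keep the last entry $0$. This is an involution on the image of Step 3. Call the resulting chain $Z$.

When $\varepsilon_m=0$, we get $h(Z)=h(Y)$. When $\varepsilon_m=1$, we have $Z'^m_m=0$, so $\theta_m\le1$ and therefore $\theta_m=1-\delta$. In that case $h(Z)=h(Y)-(1-\delta)$. In both cases,
$$h(Z)+\varepsilon_m=h(Y)+\delta\varepsilon_m. \tag{8}$$

**Step 5: grow.** Put $\mu=Z^m$, and send $(Z,\varepsilon)$ to $Q$ by Lemma 8. We obtain all triples
$$(Q,X,\mu)\in\mathcal Z_m\times\mathcal Z_{n-1}\times\mathcal P_m\quad\text{with}\quad \mu\prec Q^m,\quad \mu\nearrow\theta(X). \tag{9}$$
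By (6), (7), (8) and Lemmas 4 and 8,
$$h(Q)+h(X)=h_L(\pi)+h_R(\pi)-\eta(\pi),\qquad |Q^m|-|\mu|=\rho(\pi). \tag{10}$$

**Step 6: unsort.** For $1\le j\le m$ put
$$p_j=Q^m_j+m+1-j,\qquad q_j=\theta_j+m-j,\qquad c_j=\mu_j+m-j,$$
and put $p_{m+1}=0$. Then $S(Q)=\{p_1,\dots,p_m\}$ and $S(X)=\{q_1,\dots,q_{n-1}\}$. If $N$ is odd, then also $q_m=0$. The conditions (9) become
$$p_{j+1}\le c_j<p_j,\qquad c_j\in\{q_j-1,q_j\}.$$
They are solvable exactly when $p_j\ge q_j\ge p_{j+1}$ for all $j$, that is, when $(Q,X)$ is sorted. In that case:

* if $q_j=p_j$, then $c_j=q_j-1$;
* if $q_j=p_{j+1}$, then $c_j=q_j$;
* otherwise $q_j\in S(X)\setminus S(Q)$, and both values of $c_j$ are allowed.

So choosing $\mu$ is the same as choosing an arbitrary subset
$$M=\{q_j\in S(X)\setminus S(Q):c_j=q_j\}.$$
Lemma 5 converts $(Q,X,M)$ into a pair $(P,P')\in\mathcal Z_m\times\mathcal Z_{n-1}$. This completes the bijection. For even $N$, this last step is a bijective counterpart, for our path families, of Byun's formula [3].

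**The statistics.** Part (a) follows from (10) and Lemma 5.

By Lemma 5, the merged list has $x_{2j-1}=p_j$ and $x_{2j}=q_j$ for $j\le m$. Hence
$$r_j-x_{2j}=\nu_j+1-\theta_j.$$
By (5), these numbers lie in $\{0,1\}$ and sum to $\operatorname{len}w=\ell+\rho$. This proves (b).

The three cases in Step 6, together with the rule for ties, show that $x_{2j}$ comes from $P$ exactly when $c_j=q_j$. By (10),
$$\rho(\pi)=\sum_{j=1}^m(p_j-1-c_j)=\sum_{j=1}^m(p_j-q_j)-\#\{j:c_j=q_j\}=\operatorname{gap}(P,P').$$
This proves (c). ∎

**Example.** Let $N=6$, and omit the initial $\varnothing$ from chains. Suppose folding gives
$$B=((1),(1,1),(2,1,0)),\qquad Y=((1),(2,1)),\qquad w=01 .$$
Then $S(\pi)=\{4,2\}$, $h_L+h_R=3$ and $\ell=\rho=1$. The later steps give
$$X=Z=((0),(1,0)),\qquad \varepsilon=(0,1),\qquad Q=((0),(1,1)),\qquad M=\varnothing.$$
Thus $(P,P')=(Q,X)$, with merged list $3,3,2,1,0,0$. We find $h(P)+h(P')=3$, $(r_1-x_2,\,r_2-x_4)=(1,1)$ and $\operatorname{gap}(P,P')=1$, as the theorem asserts.

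## 6. Proof of Theorem 2

Let $N=2n$. We use two published Pfaffian identities.

**Minor summation** (Ishikawa and Wakayama [13]). If $W$ is skew-symmetric and $V$ has $2n$ rows, then
$$\operatorname{Pf}(VWV^{T})=\sum_{|I|=2n}\operatorname{Pf}(W_{I,I})\det V_I, \tag{11}$$
where $V_I$ consists of the columns of $V$ indexed by $I$.

**Okada's identity** [16]. For indeterminates $f_i,g_i,\phi_i$ with $1\le i\le 2n$,
$$\operatorname{Pf}\left(\frac{(f_i-f_j)(g_i-g_j)}{\phi_i-\phi_j}\right)_{i,j=1}^{2n}
=\pm\frac{E(\phi;f)\,E(\phi;g)}{\prod_{i<j}(\phi_j-\phi_i)}. \tag{12}$$
Here the diagonal entries are zero, the sign depends only on $n$, and $E(\phi;f)$ is the determinant with $i$th row
$$(1,\phi_i,\dots,\phi_i^{n-1},\ f_i,f_i\phi_i,\dots,f_i\phi_i^{n-1}).$$

### A Pfaffian for the joint distribution

Put
$$F(u,v)=\sum_{\pi\in\mathcal C_{2n}}u^{\,n-1-h_L(\pi)}v^{\,n-1-h_R(\pi)}.$$
Apply the path encoding of Lemma 3 to the whole of $\Delta_S$. Let $I=S\cup\{0\}$, and let $I^c$ be its complement in $\{0,\dots,2n-1\}$. Tilings of $\Delta_S$ become families of disjoint paths from the points $(p,p)$, $p\in I^c$, to the points $(r,0)$, $r\in I$.

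Give weight $u$ to each slanted step arriving at a point $(r,r)$ with $r\ge1$. Give weight $v$ to each slanted step arriving at a point $(r,0)$ with $r\ge1$. All other steps have weight $1$. Since $|S|=n-1$, a tiling has $n-1-h_L$ steps of weight $u$ and $n-1-h_R$ steps of weight $v$.

For $p\ge1$, let $L_{pr}$ be the total weight of the paths from $(p,p)$ to $(r,0)$, and put $L_{0r}=0$. By planarity, disjoint paths join sources to endpoints in order. The Lindström–Gessel–Viennot lemma [18, Theorem 1.2] therefore gives
$$F(u,v)=\sum_{|I|=n}\det L_{I^c,I}.$$
The terms with $0\notin I$ vanish because row $0$ of $L$ is zero.

A path counted by $L_{pr}$ has $p$ steps, of which $r$ are flat. It is either entirely slanted, or consists of an initial slanted run, a flat step and an arbitrary continuation. Hence
$$\sum_{p,r}L_{pr}s^pt^r=\frac{s}{1-us}+\frac{st}{1-us}\left(1+\frac{vs+st}{1-s-st}\right)
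=\frac{s\,(1-s+t+(v-2)st)}{(1-us)(1-s-st)}. \tag{13}$$

Set $K_{pr}=(-1)^rL_{pr}$ and $W=K-K^T$. In the exterior algebra on $\xi_0,\dots,\xi_{2n-1}$, expand $\frac1{n!}\big(\sum_{p,r<2n}K_{pr}\xi_p\xi_r\big)^n$ in two ways:
$$\operatorname{Pf}(W_{pr})_{p,r=0}^{2n-1}\ \xi_0\cdots\xi_{2n-1}
=(-1)^{\binom n2}\sum_{|I|=n}\det(K_{I^c,I})\,\xi_{I^c}\,\xi_I .$$
Here $\xi_I$ is the product of the $\xi_r$, $r\in I$, in increasing order. Reordering $\xi_{I^c}\xi_I$ contributes $(-1)^{\sum_{r\in I}r}$, times a sign depending only on $n$. This cancels the signs in $K$, so
$$F(u,v)=\pm\operatorname{Pf}(W_{pr})_{p,r=0}^{2n-1}. \tag{14}$$

### Factorization

We have
$$s(1-ut)(1-t+st)-t(1-us)(1-s+st)=(s-t)(1+(1-u)st).$$
Together with (13), this gives
$$\omega(s,t):=\sum_{p,r\ge0}W_{pr}s^pt^r
=\frac{(s-t)\,(1+(1-u)st)\,(1-s-t+(2-v)st)}{(1-us)(1-ut)(1-s+st)(1-t+st)}.$$
Define
$$f(s)=\frac{s}{1-(1-u)s^2},\qquad g(s)=\frac{s-s^2}{1-(2-v)s^2},\qquad \phi(s)=\frac{s-s^2}{1-3s+s^3}.$$
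Written over the product of the two denominators, the differences have the following numerators:
$$\begin{aligned}
f(s)-f(t)&:\quad (s-t)(1+(1-u)st),\\
g(s)-g(t)&:\quad (s-t)(1-s-t+(2-v)st),\\
\phi(s)-\phi(t)&:\quad (s-t)(1-s+st)(1-t+st).
\end{aligned}$$
Therefore
$$\omega(s,t)=\psi(s)\psi(t)\,\frac{(f(s)-f(t))(g(s)-g(t))}{\phi(s)-\phi(t)},$$
where
$$\psi(s)=\frac{1-(1-u)s^2}{1-us}\cdot\frac{1-(2-v)s^2}{1-3s+s^3}.$$

Let $\Pi(u,v)=\operatorname{Pf}(\omega(s_i,s_j))_{i,j=1}^{2n}$. By (12), it is the product of a factor independent of $v$ and a factor independent of $u$. Thus
$$\Pi(u,v)\,\Pi(1,1)=\Pi(u,1)\,\Pi(1,v). \tag{15}$$

Now regard $\Pi$ as a formal power series in $s_1,\dots,s_{2n}$. Apply (11) with $V=(s_i^p)_{1\le i\le 2n,\ p\ge0}$; only finitely many terms contribute in each degree. By (14),
$$\Pi(u,v)=\pm F(u,v)\prod_{i<j}(s_j-s_i)+\text{terms of higher total degree}.$$
Comparing the terms of lowest degree in (15) gives
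$$F(u,v)F(1,1)=F(u,1)F(1,v). \tag{16}$$
So $h_L$ and $h_R$ are independent under the uniform measure on $\mathcal C_{2n}$.

### Identifying the factors

Let $C(y_1,y_2)$ be the left side of (3), and let $T(y)=\sum_{P\in\mathcal T_n}y^{h(P)}$. Reflection in the axis gives $C(1,y)=C(y,1)$. Hence (16) says
$$C(y_1,y_2)\,C(1,1)=C(y_1,1)\,C(y_2,1).$$
Theorem 1(a) gives $C(y,y)=T(y)^2$. It follows that $C(y,1)^2=T(1)^2T(y)^2$. The coefficients are nonnegative, so $C(y,1)=T(1)T(y)$. Substituting back proves (3).

Finally, $h(P)$ is the number of paths in Lemma 3(1) whose last step is flat. These are the TSSCPP paths of Fonseca and Zinn-Justin, whose "vertical" steps are our slanted steps. Their main theorem [11, §3.3], with one variable set to $1$, states that exactly $A_{n,k+1}$ of these path families have $k$ vertical last steps. Since $A_{n,k+1}=A_{n,n-k}$, we obtain
$$T(y)=\sum_{k=0}^{n-1}A_{n,k+1}\,y^k.$$
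Extracting coefficients in (3) proves the last assertion of the theorem. ∎
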